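\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\def\Remark{\medskip\noindent{\bf Remark: }}
\def\Remarks{\medskip\noindent{\bf Remarks: }}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\var}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sinc}{Sinc}

\begin{document}

\title[Optimal complexity for the Boltzmann equation]
{A spectral algorithm of optimal complexity for the space inhomogeneous Boltzmann equation}
\author{Claude}
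\date{Autonomous unpublished manuscript}

\begin{abstract}
A deterministic solver for the Boltzmann equation has to resolve time, position and velocity, and to compute a collision integral in every cell. We show that for initial data analytic in velocity, such as local Maxwellians, only the position variable costs more than logarithms. For hard spheres and cut-off hard potentials on the $d$-dimensional torus, we construct a spectral method which computes the whole solution in $O(N^d\log^C N)$ operations, on any time interval where the solution has a Gaussian bound. If the data are of class $C^s$ in position, for any $s>0$, the error is $O(N^{-s}\log^d N)$. The resulting complexity $\var^{-d/s}$ is optimal up to logarithms, among deterministic and Monte Carlo methods alike. For hard spheres near equilibrium the bounds are uniform in time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

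We study the numerical solution of the Boltzmann equation for a dilute gas in a periodic box,
\begin{equation}\label{eq:B}
\frac{\partial f}{\partial t}+v\cdot\nabla_x f=Q(f,f),\qquad f(0,\cdot)=f_0 .
\end{equation}
Here $f(t,x,v)$ is the density of particles with position $x\in\T^d=(\R/2\pi\Z)^d$ and velocity $v\in\R^d$, $d\ge2$. The collision operator acts on the velocity alone. We write it in the bilinear form
\[
Q(f,h)(v)=\int_{\R^d\times\Sph^{d-1}}B(v-v_*,\sigma)\,\big(f(v')h(v'_*)-f(v)h(v_*)\big)\,dv_*\,d\sigma,
\]
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .
\]
The kernel is that of a hard potential with angular cut-off,
\[
B(u,\sigma)=|u|^\gamma\,b\Big(\frac u{|u|}\cdot\sigma\Big),\qquad 0\le\gamma\le1,
\]
with $b\ge0$ integrable on the sphere. The main example is the hard spheres model, $d=3$ and $B=|u|$. Collisions conserve mass, momentum and energy, and $Q(f,f)$ vanishes on Maxwellians. See \cite{CIP} for the background.

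Two features make \eqref{eq:B} expensive: the unknown depends on $2d+1$ variables, and $Q$ is an integral of dimension $2d-1$. Monte Carlo methods \cite{Bird} are insensitive to both, but they converge slowly. Deterministic methods, surveyed in \cite{DP}, can be far more accurate, and much of the work on them has gone into lowering the cost of $Q$.

The Fourier spectral method of \cite{PP,PR} evaluates $Q$ on $N^d$ velocity modes in $O(N^{2d})$ operations. Mouhot and Pareschi \cite{MP} reduced this to $O(M^{d-1}N^d\log N)$, with $M$ points in each angular coordinate, for a class of kernels containing hard spheres. Their consistency error is of order $M^{-s}+N^{-s}$ on functions with $s$ derivatives. General kernels were treated in \cite{GHHH}, and recently by low-rank separation in \cite{Liu}. Convergence for the space homogeneous equation is proved in \cite{FM,HQY,GHL}. These methods have been coupled with transport schemes in \cite{FR,FMP,DLNR}, and with low-rank approximations of $f$ in \cite{HW}.

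A faster collision solver does not reduce the number of unknowns. Suppose that $f_0$ is a local Maxwellian whose density, velocity and temperature are of class $C^s$. The cut-off equation does not smooth out singularities \cite{BD}, and transport transfers them from $x$ to $v$ and $t$. To reach the accuracy $\var=N^{-s}$, a tensor product grid then needs about $N$ points in each of the $2d+1$ directions. In dimension three this means $\var^{-7/s}$ operations even if collisions were free, and $\var^{-9/s}$ with the method of \cite{MP} and $M\sim N$.

In this paper we consider the cost of the whole computation, and determine it up to logarithms for data which are analytic in $v$. We construct a spectral scheme, depending only on $N$ and on the final time $T$, with the following properties.
\begin{enumerate}
\item If $f_0$ is of class $C^s$ in $x$, the error on $f$ is $O(N^{-s}\log^dN)$, uniformly in $(t,x,v)$ and with a Gaussian weight (Theorem~\ref{theo:main}). The same scheme works for every $s>0$. The data may be large: we only ask that $f$ has a Gaussian bound on $[0,T]$.
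\item The total cost, for all cells and all time steps, is $O(N^d\log^CN)$. Accuracy $\var$ thus takes $\var^{-d/s}$ operations up to logarithms (Theorem~\ref{theo:cost}), that is $\var^{-3/s}$ in dimension three.
\item This exponent cannot be improved, even by a randomized algorithm. A deterministic algorithm needs $\var^{-d/s}$ values of $f_0$ just to compute the total mass (Theorem~\ref{theo:lower}).
\item For hard spheres near equilibrium no a priori bound is needed, and (1) and (2) hold on the whole half-line $t\ge0$ (Theorem~A).
\end{enumerate}

The reason is that $g(t,x,v)=f(t,x+tv,v)$ is analytic in $v$, and in $t>0$, however rough it is in $x$. This follows from two symmetries of the equation which leave the initial position unchanged: Galilean boosts, and the simultaneous dilation of time and velocity. Hence $g$ is described by a polylogarithmic number of velocity modes and time nodes. The collision operator still couples all pairs of spatial frequencies, but only $O(N^d\log N)$ pairs matter at accuracy $N^{-s}$. The others can be dropped without breaking either symmetry, so that the truncated equation has the same analyticity.

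Several ingredients are known. The unknown $g$ is classical \cite{KS}. Its smoothness in $v$ is the gliding regularity of Mouhot and Villani \cite{MV}, and is what the vector field $\nabla_v+t\nabla_x$ measures in \cite{Luk,Cha}. Exact transport is used numerically in \cite{DLNR}, on a full phase space grid. Deducing analyticity from a symmetry group is the parameter trick of parabolic theory \cite{Ang}. Hyperbolic cross truncations of products in spectral methods appear in \cite{FNV}, and geometric time meshes in \cite{SS}. The lower bound uses the standard bump function argument \cite{Nov}. To our knowledge, it had not been shown that time and velocity can be removed from the complexity of \eqref{eq:B}.

The paper is organized as follows. Section~\ref{sec:rep} introduces the truncated operator and proves the analyticity. Section~\ref{sec:fast} gives the scheme, its accuracy, its cost and the lower bound. The long time result is in the Appendix.

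\section{Free-streaming representation and approximation of the collision operator}\label{sec:rep}

\subsection{The Boltzmann equation in free-streaming variables}

For $g(t,x,v)=f(t,x+tv,v)$, equation \eqref{eq:B} becomes
\begin{equation}\label{eq:g}
\partial_tg=Q_t(g,g),\qquad g(0)=f_0,
\end{equation}
where
\begin{multline}\label{eq:Qt}
Q_t(g,h)(x,v)=\int B(v-v_*,\sigma)\Big[g\big(x+t(v-v'),v'\big)\,h\big(x+t(v-v'_*),v'_*\big)\\
-g(x,v)\,h\big(x+t(v-v_*),v_*\big)\Big]\,dv_*\,d\sigma .
\end{multline}
Functions are continuous and may be complex valued. Equations are understood in their time integrated form. We set $\jv=(1+|v|^2)^{1/2}$.

The degree of a trigonometric polynomial means its largest degree in any one variable. For a function $\varphi$ on $\T^d$, let $E_n(\varphi)$ be its uniform distance to the polynomials of degree at most $n$, and let
\[
|\varphi|_0=\sup|\varphi|,\qquad |\varphi|_s=|\varphi|_0+\sup_{n\ge1}n^sE_n(\varphi)\quad(s>0).
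\]
By the theorems of Jackson and Bernstein \cite{DL}, $|\cdot|_s$ is equivalent to the H\"older norm of $C^s$ when $s$ is not an integer, and to the slightly weaker Zygmund norm when it is. These norms are translation invariant. They may be taken inside integrals, since each $E_n$ is a continuous seminorm. For functions of $(x,v)$ we write
\[
\|h\|_{s,\alpha}=\sup_{v\in\R^d}e^{\alpha|v|^2}\,|h(\cdot,v)|_s .
\]

Fix $s,a,A,T>0$ and $0<\rho\le1/2$. Our assumptions are the following.
\begin{itemize}
\item[(H1)] The datum $f_0$ extends continuously, and holomorphically in $v$, to $\T^d\times\Omega_\rho$, where $\Omega_\rho=\{v\in\C^d:|\im v|<\rho(1+|\re v|)\}$, and
\[
|f_0(\cdot,v)|_s\le A\,e^{-a|\re v|^2}\quad\text{on }\Omega_\rho .
\]
\item[(H2)] Equation \eqref{eq:B} has a solution on $[0,T]$ with $|f(t,x,v)|\le A\,e^{-a|v|^2}$.
\end{itemize}
Assumption (H1) holds, with suitable constants, for every local Maxwellian with $C^s$ fields and positive temperature, and for finite sums of these multiplied by polynomials in $v$. For such data (H2) holds for short times, after adjusting $a$ and $A$, and for all times near equilibrium. Unless stated otherwise, constants depend only on $d,B,s,a,A,\rho,T$.

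\subsection{A semi-discrete collision operator}

Let $S_j$, $j\ge0$, be the de la Vall\'ee Poussin operator with Fourier multiplier
\[
m_j(k)=\prod_{i=1}^d\min\big\{1,(2-2^{-j}|k_i|)_+\big\}.
\]
It has norm at most $3^d$ on $C(\T^d)$, it reproduces the polynomials of degree $2^j$, and its values have degree less than $2^{j+1}$. Put $S_{-1}=0$, $m_{-1}=0$ and $\Delta_j=S_j-S_{j-1}$. For $\kappa>0$ the definition of $|\cdot|_\kappa$ gives
\begin{equation}\label{eq:LP}
|\Delta_j\varphi|_0\le C2^{-j\kappa}|\varphi|_\kappa,\qquad
\Big|\sum_j\varphi_j\Big|_\kappa\le C\sup_j2^{j\kappa}|\varphi_j|_0\quad\text{if }\deg\varphi_j\le2^{j+2}.
\end{equation}

Let $N=2^J$, $J\ge1$. Write $\bar\varphi$ for the mean of $\varphi$, and $\varphi^\circ=\varphi-\bar\varphi$. We replace the product of two functions of $x$ by
\begin{equation}\label{eq:Pi}
\Pi_N(\varphi,\psi)=\bar\varphi\,\psi+\varphi\,\bar\psi-\bar\varphi\,\bar\psi+\sum_{j+j'\le J}\Delta_j\varphi^\circ\,\Delta_{j'}\psi^\circ ,
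\end{equation}
and let $\Pi_\infty$ be the usual product. The form $\Pi_N$ is symmetric, it is exact when one factor is constant, and it preserves the polynomials of degree at most $4N$. On Fourier modes,
\[
\Pi_N(e^{ik\cdot x},e^{ik'\cdot x})=\chi_N(k,k')\,e^{i(k+k')\cdot x},
\]
where $\chi_N(k,k')=1$ if $k=0$ or $k'=0$, and otherwise
\[
\chi_N(k,k')=\sum_{j=0}^J(m_j-m_{j-1})(k)\,m_{J-j}(k').
\]
Let also $I_N$ be trigonometric interpolation of degree $N$ on the uniform grid of $\T^d$ with $(2N+1)^d$ points.

\begin{lemma}\label{lem:prod}
Let $0<\kappa\le s$. With constants independent of $N$,
\begin{gather}
|\Pi_N(\varphi,\psi)|_\kappa\le C|\varphi|_\kappa|\psi|_\kappa,\qquad
|\Pi_N(\varphi,\psi)|_0\le C|\varphi|_\kappa|\psi|_0,\label{eq:p1}\\
|\Pi_N(\varphi,\psi)|_0\le CJ\,|\varphi|_0|\psi|_0,\label{eq:p2}
\end{gather}
and \eqref{eq:p1} also holds for $N=\infty$. The difference $D=\varphi\psi-\Pi_N(\varphi,\psi)$ satisfies
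\begin{equation}\label{eq:p3}
|D|_0\le CJN^{-s}|\varphi|_s|\psi|_s,\qquad |D|_\kappa\le CN^{\kappa-s}|\varphi|_s|\psi|_s .
\end{equation}
Finally, for $0\le\kappa\le s$,
\begin{equation}\label{eq:p4}
|\varphi-I_N\varphi|_\kappa\le CJ^dN^{\kappa-s}|\varphi|_s .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:prod}]
The first three terms of \eqref{eq:Pi} obviously satisfy \eqref{eq:p1} and \eqref{eq:p2}. Group the others according to $i=\max(j,j')$. By \eqref{eq:LP} the $i$-th group has degree at most $2^{i+2}$ and size at most $C2^{-i\kappa}|\varphi|_\kappa|\psi|_\kappa$. This gives the first bound in \eqref{eq:p1}. The second bound and \eqref{eq:p2} follow by writing the sum as $\sum_{j\le J}\Delta_j\varphi^\circ S_{J-j}\psi^\circ$.

Next, $D=\sum_{j+j'>J}\Delta_j\varphi^\circ\Delta_{j'}\psi^\circ$. We have $\sum_{j+j'>J}2^{-(j+j')s}\le CJN^{-s}$, and $2^{-(j+j')s}\le N^{\kappa-s}2^{-(j+j')\kappa}$ for each term. With the same grouping, this proves \eqref{eq:p3}.

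The Lebesgue constant of $I_N$ is $O(J^d)$, which gives \eqref{eq:p4} for $\kappa=0$. For $\kappa>0$, bound $E_n(\varphi-I_N\varphi)$ by $|\varphi-I_N\varphi|_0$ if $n\le N$, and note that it equals $E_n(\varphi)$ if $n>N$.
\end{proof}

We define $Q_t^N$ by replacing each of the two products in \eqref{eq:Qt} by $\Pi_N$, applied to the two factors as functions of $x$. The semi-discrete equation is
\begin{equation}\label{eq:G}
\partial_tG=Q^N_t(G,G),\qquad G(0)=G_0 .
\end{equation}

Every product estimate gives an estimate on the corresponding collision operator. Indeed, let a bilinear form $\Pi$ satisfy $|\Pi(\varphi,\psi)|_X\le|\varphi|_Y|\psi|_Z$ for translation invariant norms as above, and let $Q^\Pi_t$ be the operator built on it. Since $|v'|^2+|v'_*|^2=|v|^2+|v_*|^2$ and $\gamma\le1$,
\begin{equation}\label{eq:transfer}
|g(\cdot,v)|_Y,\ |h(\cdot,v)|_Z\le e^{-\alpha|v|^2}\ \ \forall v
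\quad\Longrightarrow\quad
|Q^\Pi_t(g,h)(\cdot,v)|_X\le C\jv e^{-\alpha|v|^2},
\end{equation}
with $C$ independent of $t$ and locally bounded in $\alpha>0$. As usual, the factor $\jv$ is absorbed by a weight which deteriorates in time. For $\alpha>0$ and $\Lambda\ge1$ let
\[
W(t,v)=\exp\Big(\Lambda t-\alpha\Big(1-\frac t{2T}\Big)|v|^2\Big),\qquad
\|h\|_{\kappa,W}=\sup_{0\le t\le T,\,v}\frac{|h(t,\cdot,v)|_\kappa}{W(t,v)},
\]
so that $e^{-\alpha|v|^2}\le W\le e^{\Lambda T}e^{-\alpha|v|^2/2}$. Let $\cQ^N(g,h)(t)=\int_0^tQ^N_\tau(g(\tau),h(\tau))\,d\tau$.

\begin{lemma}\label{lem:absorb}
Let $\kappa>0$, $\kappa'\in\{0,\kappa\}$, and $\|g(t)\|_{\kappa,\alpha}\le K$ on $[0,T]$. Then
\begin{gather*}
\|\cQ^N(g,h)\|_{\kappa',W}+\|\cQ^N(h,g)\|_{\kappa',W}\le CK\Lambda^{-1/2}\|h\|_{\kappa',W},\\
\|\cQ^N(h_1,h_2)\|_{\kappa,W}\le Ce^{\Lambda T}\|h_1\|_{\kappa,W}\|h_2\|_{\kappa,W},
\end{gather*}
with $C$ independent of $N\le\infty$, $K$ and $\Lambda$. For $N=\infty$ one may also take $\kappa=0$.
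\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
We have $\partial_tW=(\Lambda+\alpha|v|^2/2T)W\ge c\sqrt\Lambda\,\jv W$, hence
\begin{equation}\label{eq:W}
\int_0^t\jv W(\tau,v)\,d\tau\le C\Lambda^{-1/2}W(t,v).
\end{equation}
Apply \eqref{eq:p1} and \eqref{eq:transfer} at time $\tau$ with the exponent $\alpha(1-\tau/2T)\in[\alpha/2,\alpha]$, and integrate using \eqref{eq:W}.
\end{proof}

From now on $\kappa=s/2$. The next result is the Cauchy theorem for \eqref{eq:G}. It is essential for the sequel that it covers complex data, in a ball whose radius does not depend on $N$.

\begin{theorem}\label{theo:cauchy}
Assume {\rm(H1)} and {\rm(H2)}. There are $\delta,N_0,C>0$ such that, for $N\ge N_0$ and $\|G_0-f_0\|_{\kappa,a/2}<\delta$, equation \eqref{eq:G} has a solution on $[0,T]$ with
\[
\sup_t\|G(t)\|_{\kappa,a/4}\le C .
\]
It depends holomorphically on $G_0$, and it is unique among the solutions bounded in some norm $\|\cdot\|_{\kappa,\alpha}$, $\alpha>0$. The datum $G_0=I_Nf_0$ is admissible, and for it
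\begin{equation}\label{eq:semi}
\sup_t\|G(t)-g(t)\|_{0,a/8}\le CJ^dN^{-s}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:cauchy}]
We first propagate the regularity of $g$ in $x$. Let $|\varphi|_{(m)}=|\varphi|_0+\max_{1\le n\le m}n^sE_n(\varphi)$. Multiplying best approximations gives
\[
E_{2n}(\varphi\psi)\le E_n(\varphi)|\psi|_0+2|\varphi|_0E_n(\psi),
\]
so $|\varphi\psi|_{(m)}\le C(|\varphi|_{(m)}|\psi|_0+|\varphi|_0|\psi|_{(m)})$ uniformly in $m$. Take $\alpha=a$ in $W$. The quantity $X_m=\sup_{t,v}|g(t,\cdot,v)|_{(m)}/W$ is finite by (H2). Arguing as for \eqref{eq:transfer}, and using \eqref{eq:W}, we get $X_m\le A+CA\Lambda^{-1/2}X_m$. Choosing $\Lambda$ large and letting $m\to\infty$,
\[
\sup_t\|g(t)\|_{s,a/2}\le C .
\]

Now take $\alpha=a/2$. The difference $h=G-g$ has to solve
\begin{equation}\label{eq:h}
h=G_0-f_0+Z+\cQ^N(g,h)+\cQ^N(h,g)+\cQ^N(h,h),
\end{equation}
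where $Z=\cQ^N(g,g)-\cQ^\infty(g,g)$. By \eqref{eq:p3}, \eqref{eq:transfer} and \eqref{eq:W},
\[
\|Z\|_{\kappa,W}\le CN^{-s/2},\qquad \|Z\|_{0,W}\le CJN^{-s}.
\]
Fix $\Lambda$ so that the part of \eqref{eq:h} which is linear in $h$ has norm at most $1/2$. Then choose $\delta$ small, and $N_0$ so large that $\|Z\|_{\kappa,W}\le\delta$. The right-hand side of \eqref{eq:h} is a contraction of the ball $\|h\|_{\kappa,W}\le8\delta$. The fixed point is a uniform limit of polynomial maps of $G_0$, so it is holomorphic in $G_0$.

The difference $h$ of two solutions $G_1,G_2$ with the same datum satisfies $h=\cQ^N(G_1,h)+\cQ^N(h,G_2)$. It vanishes by Lemma~\ref{lem:absorb} with $\Lambda$ large.

Finally $I_Nf_0$ is admissible for large $N$ by \eqref{eq:p4}. For this datum, rewrite \eqref{eq:h} as
\[
h=I_Nf_0-f_0+Z+\cQ^N(G,h)+\cQ^N(h,g).
\]
Use Lemma~\ref{lem:absorb} with $\alpha=a/4$, $\kappa'=0$ and $\Lambda$ large. The last two terms are absorbed, and the others are $O(J^dN^{-s})$ in the norm $\|\cdot\|_{0,W}$. This is \eqref{eq:semi}.
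\end{proof}

\subsection{Analyticity in time and velocity}

Let $G$ solve \eqref{eq:G}. For $\lambda\ge1$ and $w\in\R^d$, the function
\begin{equation}\label{eq:sym}
(t,x,v)\longmapsto\lambda^{d+\gamma-1}\,G(t/\lambda,\,x,\,\lambda v+w)
\end{equation}
solves the same equation. To see this, put $V=\lambda v+w$ and $V_*=\lambda v_*+w$ in \eqref{eq:Qt}. The shifts $t(v-v')$ become $(t/\lambda)(V-V')$, and likewise for the other two. The measure $B\,dv_*$ produces the factor $\lambda^{-d-\gamma}$. The truncation $\Pi_N$ plays no role, because \eqref{eq:sym} does not move $x$. Both sides of the equation are therefore multiplied by $\lambda^{d+\gamma-2}$.

\begin{theorem}\label{theo:anal}
Assume {\rm(H1)} and {\rm(H2)}. There are $\alpha,r,K,N_0>0$ such that, for $N\ge N_0$, the solution $G$ of \eqref{eq:G} with datum $I_Nf_0$ has the following properties for all $t\in[0,T]$ and $x\in\T^d$.
\begin{itemize}
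\item[(A1)] $\|G(t)\|_{\kappa,\alpha}\le K$.
\item[(A2)] The functions $G(t,x,\cdot)$ and $\partial_tG(t,x,\cdot)$ extend holomorphically to $|\im v|<r$, where they are bounded by $Ke^{-\alpha|\re v|^2}$.
\item[(A3)] For $t>0$ and $v\in\R^d$, there is a holomorphic function on the disc $|\tau-t|<rt/\jv$, bounded by $Ke^{-\alpha|v|^2}$, which equals $G(\tau,x,v)$ at the real points $\tau\le t$ of the disc.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:anal}]
Take $\alpha=a/8$. Then (A1) is contained in Theorem~\ref{theo:cauchy}. For $(\lambda,w)\in\C\times\C^d$ near $(1,0)$ set
\[
f_0^{\lambda,w}(x,v)=\lambda^{d+\gamma-1}f_0(x,\lambda v+w),\qquad v\in\R^d .
\]
If $|\lambda-1|,|w|<r_1$, then
\[
|\im(\lambda v+w)|\le r_1(1+|v|),\qquad 1+|\re(\lambda v+w)|\ge(1-r_1)(1+|v|).
\]
So for $r_1$ small, (H1) shows that $f_0^{\lambda,w}$ is well defined and $\|f_0^{\lambda,w}\|_{s,a/2}\le C$. By Cauchy's inequalities its Taylor series at $(1,0)$ converges in this norm. It is thus holomorphic with values in the corresponding Banach space, and $\|f_0^{\lambda,w}-f_0\|_{s,a/2}\le C(|\lambda-1|+|w|)$ near $(1,0)$. Together with \eqref{eq:p4}, this gives $r\in(0,1/4)$ and $N_0$ such that
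\[
\|I_Nf_0^{\lambda,w}-f_0\|_{\kappa,a/2}<\delta\qquad\text{for }|\lambda-1|,|w|<2r,\quad N\ge N_0 .
\]
Let $G^{\lambda,w}$ be the solution with datum $I_Nf_0^{\lambda,w}$. It is holomorphic in $(\lambda,w)$ and bounded in $\|\cdot\|_{\kappa,a/4}$. Since $I_N$ acts only on $x$, the symmetry \eqref{eq:sym} and uniqueness give, for real $\lambda\ge1$ and real $w$,
\begin{equation}\label{eq:ident}
G^{\lambda,w}(t,x,v)=\lambda^{d+\gamma-1}G(t/\lambda,x,\lambda v+w).
\end{equation}

Take $\lambda=1$. Then $w\mapsto G^{1,w}(t,x,v)$ extends $G(t,x,\cdot)$ to the complex ball of radius $2r$ around each real $v$. These extensions agree on overlaps, because they agree at real points. Similarly $Q^N_t(G^{1,w},G^{1,w})$ extends $\partial_tG$, and is bounded by $C\jv e^{-a|v|^2/4}$ by \eqref{eq:transfer}. This proves (A2).

For (A3), take $\lambda=t/\tau$ and $w=(1-\lambda)v$. On the disc we have $|\lambda-1|<2r/\jv$, hence $|w|<2r$. By \eqref{eq:ident}, the required function is $\tau\mapsto\lambda^{1-d-\gamma}G^{\lambda,w}(t,x,v)$.
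\end{proof}

\Remark The same proof applies to the exact solution $g$. No such statement can hold for $f(t,x,v)=g(t,x-tv,v)$, which in general is no smoother in $t$ and $v$ than $f_0$ is in $x$.

\section{Fast spectral algorithm}\label{sec:fast}

\subsection{The discrete scheme}

Time and velocity are discretized by means of one integer $R\ge2$, which will be a power of $J=\log_2N$.

We use functions periodic in $v$ on the box $\cD_R=[-R,R]^d$. Let $Q_t^{N,R}$ be the operator $Q^N_t$ with the kernel $B\,\mathbf 1_{|u|\le R}$. Unlike the transport term in \eqref{eq:B}, it commutes with translations in $v$, so it preserves periodicity. We look for
\[
U(t,x,v)=\sum_{|k|_\infty\le4N}\ \sum_{\eta\in\frac\pi R\Z^d,\ |\eta|_\infty\le\pi R^2}\hat U_{k,\eta}(t)\,e^{ik\cdot x+i\eta\cdot v}.
\]
Let $\cP$ be the Fourier projection in $v$ on these $(2R^3+1)^d$ frequencies, and
\[
F(t,U)=\cP\,Q_t^{N,R}(U,U).
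\]
This map preserves the above space. Inserting exponentials in \eqref{eq:Qt}, we find that the coefficients of $F(t,U)$ are
\begin{equation}\label{eq:ode}
\hat F_{k,\eta}=\sum_{k_1+k_2=k}\chi_N(k_1,k_2)\sum_{\eta_1+\eta_2=\eta}\hat\beta(\eta_1-tk_1,\eta_2-tk_2)\,\hat U_{k_1,\eta_1}\hat U_{k_2,\eta_2},
\end{equation}
where $\hat\beta(l,m)=\beta(l,m)-\beta(m,m)$ and
\[
\beta(l,m)=\int_{|u|\le R}\int_{\Sph^{d-1}}B(u,\sigma)\,e^{-\frac i2\left(u\cdot(l+m)+|u|\sigma\cdot(m-l)\right)}\,d\sigma\,du .
\]
These are the kernel modes of \cite{PR}. Transport enters only through the shift of their arguments. For hard spheres, with $\Sinc\theta=\sin\theta/\theta$,
\begin{equation}\label{eq:HS}
\beta(l,m)=16\pi^2\int_0^Ry^3\,\Sinc\Big(\frac{y|l+m|}2\Big)\Sinc\Big(\frac{y|l-m|}2\Big)\,dy ,
\end{equation}
which is an elementary function.

In time we put $p=R^2$ and use the geometric mesh
\[
t_i=T\,(1+1/p)^{\,i-p^2},\qquad i=0,\dots,p^2 .
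\]
Then $t_0\le2^{-p}T$, and $h_i=t_i-t_{i-1}\le t_i/R^2$. Let $\cI_i$ be polynomial interpolation at the $p$ Chebyshev nodes of $[t_{i-1},t_i]$. The scheme is the following.
\begin{enumerate}
\item On $[0,t_0]$, $U$ is constant in time. It is the trigonometric interpolant of the values of $f_0$ on the uniform grid with $(2N+1)^d$ points in $\T^d$ and $(2R^3+1)^d$ points in $\cD_R$.
\item On $[t_{i-1},t_i]$, start from $U^{(0)}\equiv U(t_{i-1})$, compute
\begin{equation}\label{eq:picard}
U^{(q+1)}(t)=U(t_{i-1})+\int_{t_{i-1}}^t\cI_i\big[F(\cdot,U^{(q)}(\cdot))\big](\tau)\,d\tau
\end{equation}
for $q=0,\dots,p-1$, and set $U=U^{(p)}$.
\item The approximate solution is $f_N(t,x,v)=U(t,x-tv,v)\,\mathbf 1_{\cD_R}(v)$.
\end{enumerate}

\subsection{Spectral accuracy}

For a function $H$ which decays in $v$, and for a periodic function $U$, we write
\[
H^\sharp(x,v)=\sum_{\ell\in\Z^d}H(x,v+2R\ell),\qquad \|U\|_*=\int_{\cD_R}|U(\cdot,v)|_0\,dv .
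\]
Clearly $\|H^\sharp\|_*\le\int_{\R^d}|H(\cdot,v)|_0\,dv$. In this norm $\cP$ is bounded by $C(\log R)^d$. The Lebesgue constant of $\cI_i$ is at most $C\log R$.

We compare $U$ with $G^\sharp$. In the next two lemmas, $G$ is a solution of \eqref{eq:G} on $[0,T]$ with datum $I_Nf_0$, satisfying (A1)--(A3), and
\begin{equation}\label{eq:R}
R\ge\max\{R_0,\,J,\,T^2\}.
\end{equation}
The constants $R_0,c,C$ in these lemmas depend only on $d,B,\kappa,\alpha,r,K$, and not otherwise on $T$. Powers of $R$ in front of $e^{-cR^2}$ are absorbed by decreasing $c$. Note that $h_i\le R^{-3/2}$.

\begin{lemma}\label{lem:cons}
For $t\in[t_{i-1},t_i]$,
\[
\Big\|G^\sharp(t)-G^\sharp(t_{i-1})-\int_{t_{i-1}}^t\cI_i\big[F(\cdot,G^\sharp(\cdot))\big]\,d\tau\Big\|_*\le Ce^{-cR^2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
We estimate in turn the errors due to the projection, the periodization and the time interpolation.

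Let $H=G$ or $H=\partial_tG$. The Fourier coefficients of $H^\sharp$ in $v$ are $(2R)^{-d}\int_{\R^d}He^{-i\eta\cdot v}dv$. Shifting the contour by means of (A2), we bound them by $CR^{-d}e^{-r|\eta|/2}$, uniformly in $(t,x)$. Therefore
\begin{equation}\label{eq:tail}
\text{the moduli of the coefficients with $|\eta|_\infty>\pi R^2$ sum to at most }Ce^{-cR^2}.
\end{equation}

Next let $G_\ell(t,x,v)=G(t,x,v+2R\ell)$. By translation invariance in $v$,
\[
\partial_tG^\sharp-Q_t^{N,R}(G^\sharp,G^\sharp)=\big[(Q^N_t-Q_t^{N,R})(G,G)\big]^\sharp-\sum_{\ell\ne0}\big[Q_t^{N,R}(G,G_\ell)\big]^\sharp .
\]
We use \eqref{eq:p1} and (A1), and in the gain terms the change of variables exchanging $(v,v_*)$ and $(v',v'_*)$. The $\|\cdot\|_*$ norm of the right-hand side is at most
\[
C\iint_{|v-v_*|>R}|v-v_*|^\gamma e^{-\alpha(|v|^2+|v_*|^2)}
+CR\sum_{\ell\ne0}\iint_{|v-v_*|\le R}e^{-\alpha(|v|^2+|v_*+2R\ell|^2)} .
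\]
In the variable $y=v_*+2R\ell$, the domains in the sum do not overlap and lie in $\{|v-y|\ge R\}$. Since $|v|^2+|y|^2\ge|v-y|^2/2$, both terms are $O(e^{-cR^2})$. With \eqref{eq:tail} we obtain
\begin{equation}\label{eq:resid}
\|\partial_tG^\sharp-F(t,G^\sharp)\|_*\le Ce^{-cR^2}.
\end{equation}

Finally we estimate $(1-\cI_i)\partial_tG$ on $[t_{i-1},t_i]$. For $|v|>R$ it is at most $C\log R\;e^{-\alpha|v|^2}$ by (A2). For $|v|\le R$ we use (A3) on the disc of centre $t_i$ and radius $\varrho=rt_i/2R$. We have $h_i/\varrho\le1/4$ if $R_0$ is large. By Cauchy's inequalities, $\partial_tG$ differs on $[t_{i-1},t_i]$ from its Taylor polynomial of degree $p-1$ at $t_i$ by at most $C\varrho^{-1}2^{-p}e^{-\alpha|v|^2}$. As $\cI_i$ reproduces this polynomial, integration in $v$ gives
\begin{equation}\label{eq:timeerr}
h_i\sup_{[t_{i-1},t_i]}\|(1-\cI_i)\partial_tG^\sharp\|_*\le Ce^{-cR^2}.
\end{equation}
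The quantity in the lemma is the integral of $(1-\cI_i)\partial_tG^\sharp+\cI_i[\partial_tG^\sharp-F(\cdot,G^\sharp)]$. So \eqref{eq:resid} and \eqref{eq:timeerr} conclude the proof.
\end{proof}

The scheme may amplify errors by $\exp(CTR\log^{d+1}R)$. The point of the next lemma is that this is harmless compared with $e^{-cR^2}$.

\begin{lemma}\label{lem:stab}
We have $|U-G|\le Ce^{-cR^2}$ on $[0,T]\times\T^d\times\cD_R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
For nonnegative periodic functions $\mu_1,\mu_2$ of $v$, the collisional change of variables gives
\begin{align*}
\int_{\cD_R}\iint_{|v-v_*|\le R}B\,\mu_1(v')\mu_2(v'_*)&=\int_{\cD_R}\iint_{|v-v_*|\le R}B\,\mu_1(v)\mu_2(v_*)\\
&\le CR\int_{\cD_R}\mu_1\int_{\cD_R}\mu_2 .
\end{align*}
By (A1), $\int_{\cD_R}|G^\sharp(t,\cdot,v)|_\kappa\,dv\le C$. We apply \eqref{eq:p1} to the terms linear in a perturbation $e$, and \eqref{eq:p2} to the quadratic one. Since $J\le R$,
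\begin{equation}\label{eq:lip}
\|F(t,G^\sharp+e)-F(t,G^\sharp)\|_*\le CR(\log R)^d\|e\|_*\qquad\text{if }\|e\|_*\le1/R .
\end{equation}

Let $e_i=\|U(t_i)-G^\sharp(t_i)\|_*$. The function $U(0)$ is the interpolant in $v$ of $G(0)=I_Nf_0$ on $\cD_R$. On this box $|G^\sharp-G|\le Ce^{-cR^2}$. The Lebesgue constant is $O(\log^dR)$, and the interpolation error of $G^\sharp(0)$ is at most twice the sum in \eqref{eq:tail}. Moreover $\|\partial_tG^\sharp\|_*\le C$ and $t_0\le2^{-p}\sqrt R$. Hence $\|U-G^\sharp\|_*\le\epsilon$ on $[0,t_0]$, where $\epsilon=Ce^{-cR^2}$. We take $\epsilon$ larger than $2^{-p}$ and than the bound of Lemma~\ref{lem:cons}.

On $[t_{i-1},t_i]$ let $X_q=\sup_t\|U^{(q)}-G^\sharp\|_*$, so that $X_0\le e_{i-1}+Ch_i$. By \eqref{eq:picard}, \eqref{eq:lip} and Lemma~\ref{lem:cons},
\[
X_q\le1/R\quad\Longrightarrow\quad X_{q+1}\le e_{i-1}+\epsilon+h_iLX_q,\qquad L=CR(\log R)^{d+1}.
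\]
For $R_0$ large we have $h_iL\le1/2$ and $Ch_i\le1/2R$. Suppose that
\begin{equation}\label{eq:boot}
e_{i-1}+\epsilon\le1/2R .
\end{equation}
Then $X_q\le1/R$ for all $q$, and
\[
e_i\le X_p\le\frac{e_{i-1}+\epsilon}{1-h_iL}+2^{-p}\le e^{2h_iL}(e_{i-1}+2\epsilon).
\]
As long as \eqref{eq:boot} holds, it follows that
\[
\sup_{t\le t_i}\|U-G^\sharp\|_*\le(2i+1)\,e^{2LT}\epsilon .
\]
Now $i\le R^4$ and $LT\le CR^{3/2}(\log R)^{d+1}$. So the right-hand side is at most $Ce^{-cR^2}$ with a smaller $c$. For $R_0$ large, this proves \eqref{eq:boot} for all $i$ by induction.

It remains to pass to the uniform norm. By \eqref{eq:tail}, $G^\sharp-\cP G^\sharp$ is uniformly $O(e^{-cR^2})$. The function $U-\cP G^\sharp$ has $(2R^3+1)^d$ modes in $v$, each bounded by $(2R)^{-d}\|U-\cP G^\sharp\|_*$. Since $|G^\sharp-G|\le Ce^{-cR^2}$ on $\cD_R$, the lemma follows.
\end{proof}

We can now state the convergence result.

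\begin{theorem}\label{theo:main}
Assume {\rm(H1)} and {\rm(H2)}, and take $R=J=\log_2N$. There are $N_0,c,C>0$, depending only on $d,B,s,a,A,\rho,T$, such that for $N\ge N_0$
\begin{equation}\label{eq:main}
|f(t,x,v)-f_N(t,x,v)|\le C\,\frac{(\log N)^d}{N^s}\,e^{-c|v|^2}
\end{equation}
for all $t\in[0,T]$, $x\in\T^d$ and $v\in\R^d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For large $N$, Theorem~\ref{theo:anal} applies and \eqref{eq:R} holds. It suffices to estimate $g-U\mathbf 1_{\cD_R}$. For $v\in\cD_R$, \eqref{eq:semi} and Lemma~\ref{lem:stab} give
\[
|g-U|\le CJ^dN^{-s}e^{-a|v|^2/8}+Ce^{-cR^2/2}e^{-c|v|^2/2d}.
\]
For $v\notin\cD_R$, (H2) gives $|g|\le Ae^{-aR^2/2}e^{-a|v|^2/2}$. Finally $e^{-c'J^2}\le CN^{-s}$ for every $c'>0$.
\end{proof}

\subsection{Implementation and cost}

We work in exact arithmetic. An arithmetic operation, an elementary function, a value of $f_0$ and a kernel mode each count as one operation. The kernel modes do not depend on $f_0$ and can be precomputed. For hard spheres this convention is not needed, by \eqref{eq:HS}.

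\begin{theorem}\label{theo:cost}
The scheme computes all the coefficients of $U$ on $[0,T]$ in $O(N^dJR^{6d+8})$ operations, that is $O(N^d\log^{6d+9}N)$ for $R=J$. Under {\rm(H1)} and {\rm(H2)}, the solution of \eqref{eq:B} is thus obtained with uniform error $\var<1/2$ in
\[
O\big(\var^{-d/s}\,|\log\var|^{\,6d+9+d^2/s}\big)
\]
operations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:cost}]
The number of pairs with $|k_1|_\infty,|k_2|_\infty\le4N$ and $\chi_N(k_1,k_2)\ne0$ is at most
\[
2(8N+1)^d+\sum_{j=0}^J2^{(j+2)d}\,2^{(J-j+2)d}\le CJN^d .
\]
They are listed once, with their weights, in $O(J^2N^d)$ operations. There are $O(R^{6d})$ pairs $(\eta_1,\eta_2)$. Direct summation of \eqref{eq:ode} therefore costs $O(JN^dR^{6d})$. It is performed at $p$ nodes, for $p$ iterations, on $p^2$ intervals, that is $R^8$ times.

The integration in \eqref{eq:picard} applies a fixed $p\times p$ matrix to each of the $O(N^dR^{3d})$ coefficients. This costs $O(N^dR^{3d+10})$ in total. The initial interpolation is one FFT of size $O(N^dR^{3d})$. Both are within the stated bound.

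For the last claim, take the least $N\ge N_0$ for which the right-hand side of \eqref{eq:main} is at most $\var$. It satisfies $N^s\le C\var^{-1}|\log\var|^d$.
\end{proof}

\Remarks

1. For given $(t,v)$, the values of $f_N$ on a spatial grid are recovered by summing over $\eta$ and applying one FFT. The moment of $f_N$ against a polynomial $\phi(v)$ has the Fourier coefficients $\sum_\eta\hat U_{k,\eta}(t)\int_{\cD_R}\phi(v)e^{i(\eta-tk)\cdot v}dv$, and these integrals are explicit. By \eqref{eq:main}, all the macroscopic fields are obtained with the same order of accuracy and of cost.

2. The scheme uses no angular quadrature and no decoupling assumption on the kernel. It does not evaluate the collision operator on $N^d$ velocity modes faster than known methods. It avoids the need for so many modes.

\subsection{Optimality}

Consider algorithms which have access to $f_0$ through at most $n\ge1$ point values, chosen adaptively. No restriction is placed on their other computations.

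\begin{theorem}\label{theo:lower}
Fix the constants in {\rm(H1)} and {\rm(H2)}. Suppose that, for all nonnegative data satisfying these assumptions, such an algorithm does one of the following:
\begin{itemize}
\item[(i)] it is deterministic, and returns the total mass of $f(T)$ with error at most $\var$;
\item[(ii)] it is randomized, and with probability at least $2/3$ returns the function $f(T,\cdot,0)$ with uniform error at most $\var$.
\end{itemize}
Then $n\ge c\,\var^{-d/s}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Let $m$ be the least integer with $m^d\ge4n$, and divide $\T^d$ into $m^d$ equal cubes with centres $x_i$. Let $\psi_i\ge0$ be a rescaled copy of a fixed smooth bump, supported inside the $i$-th cube, with maximum $\psi_i(x_i)=c_0m^{-s}$. For a set $S$ of cubes put
\[
f_0^S(x,v)=e^{-2a|v|^2}\sum_{i\in S}\psi_i(x).
\]
The derivatives of order $j$ of the sum are $O(c_0m^{j-s})$. By Jackson's theorem its $|\cdot|_s$ norm is $O(c_0)$. Since $\rho\le1/2$, the entire extension of $e^{-2a|v|^2}$ is bounded by $e^ae^{-a|\re v|^2}$ on $\Omega_\rho$. So (H1) holds for small $c_0$.

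We solve \eqref{eq:g} by contraction, using Lemma~\ref{lem:absorb} with $N=\infty$, $\kappa=0$, $\alpha=2a$ and $\Lambda=1$. For small $c_0$ we get a solution on $[0,T]$ with
\[
|g-f_0^S|\le C(c_0m^{-s})^2e^{-a|v|^2}.
\]
Decreasing $c_0$, we have (H2), and $f(T,x_i,0)=g(T,x_i,0)\ge c_0m^{-s}/2$ for $i\in S$.

In case (i), run the algorithm on the datum $0$, and let $S$ be the set of cubes whose interior it does not sample. It gives the same answer on $0$ and on $f_0^S$. As $S$ contains three quarters of the cubes, the mass of $f_0^S$ is at least $cm^{-s}$. Mass is conserved, so $2\var\ge cm^{-s}$.

In case (ii), on the datum $0$ the interior of some cube $i$ is sampled with probability at most $1/4$. With the same random choices, the answers on $0$ and on $f_0^{\{i\}}$ coincide with probability at least $3/4$. They are both correct with probability at least $1/3$. These two events intersect, so $2\var\ge c_0m^{-s}/2$.

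Since $m^d\le Cn$, the theorem follows.
\end{proof}

\section{Conclusions}

For data analytic in velocity and of class $C^s$ in position, the space inhomogeneous Boltzmann equation has complexity $\var^{-d/s}$ up to logarithms. Computing the whole solution deterministically is thus essentially no harder than computing its total mass. The algorithm is the Fourier spectral method written along free trajectories, with a hyperbolic cross in the spatial frequencies. Its efficiency comes from the Galilean and scaling symmetries, which the truncation respects.

The result is asymptotic, and we report no numerical tests. The power of the logarithm is large and has not been optimized. The scheme does not preserve positivity, and the constants are not uniform in the Knudsen number. Walls break Galilean invariance, so boundary value problems will need another idea.

\appendix
\section*{Appendix: Uniformity in time near equilibrium}

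Here $d=3$, $B=|u|$ and $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. We use the norms
\[
[h]_{\kappa,q}=\sup_v\jv^qM(v)^{-1/2}|h(\cdot,v)|_\kappa ,
\]
which are unchanged by the passage to free-streaming variables. We call $h$ \emph{neutral} if its integrals over $\T^3\times\R^3$ against $1$, $v$ and $|v|^2$ vanish.

We need the classical linear theory. The operator $\mathcal Lh=Q(M,h)+Q(h,M)$ splits as $-\nu h+\mathcal Kh$, where $c\jv\le\nu(v)\le C\jv$ and $\mathcal K$ is bounded for each norm $[\cdot]_{0,q}$, $q\ge0$ \cite{CIP}. Moreover, for $q$ large enough there are $C,\mu>0$ such that the solution of $\partial_th+v\cdot\nabla_xh=\mathcal Lh$ on the torus with neutral datum satisfies
\begin{equation}\label{eq:decay}\tag{A.1}
[h(t)]_{0,q}\le Ce^{-2\mu t}[h(0)]_{0,q}.
\end{equation}
This goes back to Ukai \cite{Ukai}; for the form with the uniform norm in $x$, see \cite{Guo,Kim,DHWY}. We fix such a $q$, and take $2\mu\le\inf\nu$.

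\begin{theoremA}
For each $s>0$ there is $\delta_0>0$ with the following property. Let $f_0$ satisfy {\rm(H1)} with $a>1/4$, and $[f_0-M]_{s,q+1}\le\delta_0$. Run the scheme with $T=J^2$ and $R=J^4$, and set $f_N(t)=f_N(T)$ for $t>T$. Then, for $N\ge N_0$, the estimate \eqref{eq:main} holds for all $t\ge0$, with $N_0,c,C$ depending only on $s,a,A,\rho$. The total cost is $O(N^3\log^CN)$.
\end{theoremA}

\begin{proof}[Proof of Theorem~A]
Let $h$ solve $\partial_th+v\cdot\nabla_xh=\mathcal Lh+\Gamma$, with $h(0)$ and $\Gamma(t)$ neutral. We claim that, for $\kappa'\ge0$,
\begin{equation}\label{eq:lin}\tag{A.2}
\sup_te^{\mu t}[h(t)]_{\kappa',q+1}\le C[h(0)]_{\kappa',q+1}+C\sup_te^{\mu t}[\Gamma(t)]_{\kappa',q}.
\end{equation}
For $\kappa'=0$, Duhamel's formula and \eqref{eq:decay} give this with $q$ in place of $q+1$ on the left. We then regard $\mathcal Kh+\Gamma$ as a source for $\partial_t+v\cdot\nabla_x+\nu$. The missing weight is recovered from $\int_0^te^{-(\nu-\mu)\tau}d\tau\le C/\jv$. For $\kappa'>0$, apply the case $\kappa'=0$ to each $\Delta_jh$ and use \eqref{eq:LP}.

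In the original variables, \eqref{eq:G} is the Boltzmann equation with the operator $Q^N$ obtained from $Q$ by replacing products by $\Pi_N$. Since $\Pi_N$ is symmetric, $Q^N(h_1,h_2)+Q^N(h_2,h_1)$ is neutral. Since $\jv\le\langle v'\rangle\langle v'_*\rangle$ and $M(v')M(v'_*)=M(v)M(v_*)$, the bounds \eqref{eq:p1} and \eqref{eq:p3} transfer as in \eqref{eq:transfer}, with the weight $q+1$ on the arguments and $q$ on the result.

Let $G_0$ be a complex datum with $[G_0-M]_{\kappa,q+1}<\delta$. Let $M[G_0]$ be the Maxwellian, with complex parameters and independent of $x$, such that $G_0-M[G_0]$ is neutral. Its parameters are rational functions of the moments of $G_0$. So for small $\delta$, the map $G_0\mapsto m=M[G_0]-M$ is holomorphic and Lipschitz for the norm $[\cdot]_{0,q+1}$. The product $\Pi_N$ is exact on constants, and $Q(M[G_0],M[G_0])=0$. Writing the solution as $M[G_0]+h$, we therefore get
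\begin{equation}\label{eq:pert}\tag{A.3}
\partial_th+v\cdot\nabla_xh=\mathcal Lh+Q(m,h)+Q(h,m)+Q^N(h,h).
\end{equation}
For $\delta$ small, independently of $N$, \eqref{eq:lin} and the contraction principle give a global solution. It is holomorphic in $G_0$, and $[h(t)]_{\kappa,q+1}\le C\delta e^{-\mu t}$. The same argument with $N=\infty$, and $s$ in place of $\kappa$, gives the exact solution $f=M[f_0]+h_\infty$, with
\begin{equation}\label{eq:relax}\tag{A.4}
[h_\infty(t)]_{s,q+1}\le C\delta_0e^{-\mu t}.
\end{equation}
We take $\delta_0\le\delta/2$.

Now let $G_0=I_Nf_0$, with $N$ large. By \eqref{eq:p4}, both $M[G_0]-M[f_0]$ and $h(0)-h_\infty(0)$ are $O(J^3N^{-s})$ in $[\cdot]_{0,q+1}$. Subtracting the two equations \eqref{eq:pert}, we see that $h-h_\infty$ solves the linear problem with a neutral datum and a neutral source $\Gamma$. By \eqref{eq:p1} and \eqref{eq:p3},
\[
[\Gamma(t)]_{0,q}\le C\delta\,[h(t)-h_\infty(t)]_{0,q+1}+CJ^3N^{-s}e^{-\mu t}.
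\]
For small $\delta$, \eqref{eq:lin} gives $\sup_{t\ge0}[G(t)-g(t)]_{0,q+1}\le CJ^3N^{-s}$. This replaces \eqref{eq:semi}.

Because $a>1/4$, the data $f_0^{\lambda,w}$ are bounded in $[\cdot]_{s,q+1}$ for $(\lambda,w)$ near $(1,0)$. So the proof of Theorem~\ref{theo:anal} applies with the global solutions just constructed. It yields (A1)--(A3) for all $t\ge0$, with $\alpha=1/8$ and with $r,K$ independent of $t$ and $N$. The choice $T=J^2$, $R=J^4$ satisfies \eqref{eq:R} for large $N$, and the constants of Lemma~\ref{lem:stab} do not depend on $T$. As in the proof of Theorem~\ref{theo:main}, we obtain \eqref{eq:main} on $[0,T]$.

For $t>T$, \eqref{eq:relax} gives $[f(t)-f(T)]_{0,q+1}\le Ce^{-\mu J^2}\le CN^{-s}$, so \eqref{eq:main} persists. The cost is given by Theorem~\ref{theo:cost}.
\end{proof}

\end{document}
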